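# A short proof of Lalley's scaling limit for critical spatial epidemics in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalley proved that the rescaled densities of critical SIS and SIR epidemics on a line of large villages converge, in the uniform norm, to Dawson–Watanabe processes with killing. We give a short proof of the full theorem that works directly with the epidemic. A single maximal inequality bounds the density and gives its equicontinuity. The limit is then read off from the mean and variance of a binomial variable. The initial data need not have common compact support.

## 1. The theorem

Fix $\alpha>0$ and let $h=N^{-\alpha/2}$. Place a village of $N$ individuals at each point of $h\mathbb Z$. An infection lasts one generation. Each infected individual transmits it, independently with probability $1/(3N)$, to each susceptible individual in the same or an adjacent village. Write
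$$Pg(x)=\tfrac13\big(g(x-h)+g(x)+g(x+h)\big).$$

Let $Y_n(x)$ be the number infected at $x$ in generation $n$, where $Y_0$ is deterministic and finitely supported. Given $\mathcal F_n=\sigma(Y_0,\dots,Y_n)$, the variables $Y_{n+1}(x)$ are independent, with
$$Y_{n+1}(x)\sim \operatorname{Bin}\big(N-R_n(x),\,q_n(x)\big),\qquad q_n=1-\Big(1-\frac1{3N}\Big)^{3PY_n}. \tag{1}$$
Here $R_n$ counts the individuals who cannot be infected in the next generation:
$$R_n=0\quad\text{(SIS)},\qquad R_n=Y_n\quad\text{(SIS}'\text{)},\qquad R_n=\sum_{j\le n}Y_j\quad\text{(SIR)}.$$
The SIS model is the one constructed in [4, §1.6], in which an individual can be infected in consecutive generations. The variant SIS′ forbids this. We treat both, since the convention changes a constant in the limit.

Put $u_n=hY_n$, and let $X^N_t$ be the linear interpolation in $x$ of $u_{\lfloor t/h^2\rfloor}$. This is Lalley's density process.

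Let $\mathcal C=C_0(\mathbb R)\cap L^1(\mathbb R)$, a separable Banach space with norm $\|g\|=\|g\|_\infty+\|g\|_1$. Write $\langle g,\phi\rangle=\int g\phi\,dx$ and $\langle g,\phi\rangle_h=h\sum_{x\in h\mathbb Z}g(x)\phi(x)$.

For $\kappa,\beta\ge0$ and a continuous nonnegative $\mathcal C$-valued process $X$, set
$$\theta_t=\kappa X_t+\beta\int_0^tX_s\,ds .$$
We say that $X$ solves $\mathrm{MP}(\kappa,\beta)$ if, for each $\phi\in C_c^2(\mathbb R)$,
$$M_t(\phi)=\langle X_t-X_0,\phi\rangle-\int_0^t\big\langle X_s,\tfrac13\phi''-\theta_s\phi\big\rangle\,ds$$
is a continuous local martingale with quadratic variation $B_t(\phi)=\int_0^t\langle X_s,\phi^2\rangle\,ds$. This is the martingale problem for the density of the Dawson–Watanabe process with variance parameter $2/3$ and killing rate $\theta$.

The critical exponents and constants are as follows.

| Model | $\alpha_*$ | $(\kappa,\beta)$ if $\alpha<\alpha_*$ | $(\kappa,\beta)$ if $\alpha=\alpha_*$ |
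|---|---|---|---|
| SIS | $2/3$ | $(0,0)$ | $(1/2,0)$ |
| SIS′ | $2/3$ | $(0,0)$ | $(3/2,0)$ |
| SIR | $2/5$ | $(0,0)$ | $(0,1)$ |

**Theorem.** *Let $0<\alpha\le\alpha_*$. Suppose that $X_0^N\to f$ uniformly and that*
$$\sup_N\int(1+x^2)X^N_0(x)\,dx<\infty. \tag{2}$$
*Then $\mathrm{MP}(\kappa,\beta)$ has a solution $X$ with $X_0=f$, unique in law. Moreover, $X^N\Rightarrow X$ in $D([0,\infty),\mathcal C)$, and hence in $D([0,\infty),C_b(\mathbb R))$, where $C_b(\mathbb R)$ carries the supremum norm.*

Condition (2) is automatic when the $X_0^N$ converge uniformly and have common compact support. The theorem therefore contains all four cases of [4, Theorem 1].

## 2. Previous proofs and what is new

The theorem, for common compact support, is due to Lalley [4], and his is the only proof of it that I know. It has three stages.

1. He proves uniform convergence of the densities of branching random walks. This takes three moment inductions, Gaussian kernel estimates, and theorems of Watanabe, Kesten and Shiga.
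2. He replaces the epidemic, through several couplings, by a modified Poisson model.
3. He proves convergence of martingale measures, stochastic integrals and likelihood ratios.

Lalley and Zheng [6] extended the likelihood ratio method to SIR epidemics in dimensions two and three.

For related models there is a more direct method, due to Mueller and Tribe [8] and adapted to a discrete-time model of SIR type by Mountford, Vares and Xue [7]. It writes the density as a heat flow plus a stochastic convolution and passes to the limit in a martingale problem. Tightness comes from weighted kernel estimates, weighted moment bounds, and separate moment estimates for space and time increments. The resulting convergence is in norms with decaying weights, which are weaker than the supremum norm. See also the recent preprint [13] on particle approximation for another equation with branching noise.

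**What is new here is the proof, and chiefly its tightness argument.** We keep the stochastic convolution and the martingale problem of [8], and replace the tightness estimates above by one lemma, used twice.

- The drift is nonpositive and the noise has square-root size. The lemma therefore bounds a moment of the maximal density by a smaller power of itself.
- The lemma says that $u_n$ is uniformly close to a smoothing of a slightly earlier state. Equicontinuity then follows deterministically.

The tightness proof needs no branching envelope, coupling, moment induction, Gaussian tail bound or Kolmogorov criterion. It treats all the models together. Hypothesis (2), convergence in $L^1$ and the SIS′ case are by-products.

The lemma is a lattice form of the factorization method of Da Prato, Kwapień and Zabczyk [2], and I claim no novelty for that device. Other maximal inequalities for discrete stochastic convolutions appear in [9]. Uniqueness for the limit is quoted from the literature in [4]. For completeness, Section 7 proves it by Dawson's Girsanov argument [3], localized as in [5]. The only fact we use about superprocesses is that the martingale problem without killing is well posed.

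## 3. A maximal inequality

Constants in this section are absolute. We begin with two standard facts.

First, write $P^lg(x)=\sum_{k\in\mathbb Z}p_l(k)g(x+kh)$. Then
$$\max_kp_l(k)=p_l(0)\le C(l+1)^{-1/2},\qquad \sum_k|p_l(k+1)-p_l(k)|=2p_l(0). \tag{3}$$
Indeed, $p_l$ is symmetric, and it is nonincreasing in $|k|$ by induction, since
$$3\big(p_{l+1}(k)-p_{l+1}(k+1)\big)=p_l(k-1)-p_l(k+2).$$
This gives both equalities. The inequality follows by Fourier inversion from $|1+2\cos t|/3\le e^{-ct^2}$ on $[-\pi,\pi]$.

Second, for finitely many martingale differences $\eta_i$ and constants $g_i$, Burkholder's inequality [1] followed by Jensen's inequality gives
$$\mathbb E\Big(\sum g_i\eta_i\Big)^{10}\le C\,\mathbb E\Big(\sum g_i^2\eta_i^2\Big)^5\le C\Big(\sum g_i^2\Big)^4\sum g_i^2\,\mathbb E\eta_i^{10}. \tag{4}$$

**Lemma.** *Let $\xi_j(x)$, for $1\le j\le L$ and $x\in h\mathbb Z$, be martingale differences in the lexicographic order of $(j,x)$, all but finitely many of them identically zero. Suppose that $\sum_x\mathbb E\,\xi_j(x)^{10}\le A$ for each $j$. Put $Z_n=\sum_{j=1}^nP^{n-j}\xi_j$. Then there is a random variable $\Gamma\ge0$ with $\mathbb E\Gamma^{10}\le CAL^2$ such that*
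$$\|Z_n-P^{n-m}Z_m\|_\infty\le\Gamma\Big(\frac{n-m}{L}\Big)^{1/20}\qquad(0\le m\le n\le L).$$

*Proof.* For $0<s<1$, the coefficient of $z^l$ in $(1-z)^{-s}$ is $\prod_{i=1}^l(1-\frac{1-s}{i})$. It is positive, decreasing in $l$, and at most $(l+1)^{s-1}$. Call it $a_l$ when $s=1/5$ and $b_l$ when $s=4/5$. The product of these two series is $(1-z)^{-1}$, so $\sum_{i=0}^la_{l-i}b_i=1$. Hence
$$Z_n=\sum_{i=1}^na_{n-i}P^{n-i}W_i,\qquad\text{where}\quad W_i=\sum_{j=1}^ib_{i-j}P^{i-j}\xi_j. \tag{5}$$

We first bound $W$. By (3),
$$\sigma:=\sum_{l<L}\sum_kb_l^2p_l(k)^2\le C\sum_{l<L}(l+1)^{-9/10}\le CL^{1/10}.$$
Apply (4) to $W_i(x)$ and sum over $x$, to get $\sum_x\mathbb EW_i(x)^{10}\le C\sigma^5A$. Thus, with $w_i=(\sum_xW_i(x)^{10})^{1/10}$,
$$\mathbb E\sum_{i=1}^Lw_i^{10}\le CAL^{3/2}. \tag{6}$$

The rest is deterministic. Jensen's inequality and (3) give $\|P^lW_i\|_\infty\le C(l+1)^{-1/20}w_i$. Let $r=n-m\ge1$, and set $a_l=0$ for $l<0$. By (5),
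$$\|Z_n-P^rZ_m\|_\infty\le C\sum_{l=0}^{n-1}\delta_l\,w_{n-l},\qquad \delta_l=|a_l-a_{l-r}|\,(l+1)^{-1/20}. \tag{7}$$
Put $c_l=a_l(l+1)^{-1/20}\le(l+1)^{-17/20}$. For $l<r$ we have $\delta_l=c_l$. For $l\ge r$, monotonicity gives $\delta_l\le c_{l-r}-c_l$, and so $\delta_l^{10/9}\le c_{l-r}^{10/9}-c_l^{10/9}$. Telescoping,
$$\sum_l\delta_l^{10/9}\le2\sum_{l<r}(l+1)^{-17/18}\le Cr^{1/18}.$$
By Hölder's inequality, the bound in (7) is at most $C_1r^{1/20}(\sum_iw_i^{10})^{1/10}$ for an absolute constant $C_1$. Take $\Gamma=C_1L^{1/20}(\sum_iw_i^{10})^{1/10}$ and use (6). ∎

## 4. One generation of the epidemic

Fix $T\ge1$, and put
$$L=\lceil T/h^2\rceil,\qquad U=1+\max_{n\le L}\|u_n\|_\infty.$$
From now on, constants may depend on $T$, on the sequence of initial data and on a test function, but not on $N$. Generation indices are at most $L$. Set
$$v_n=Pu_n,\qquad\gamma=\frac1{Nh^3}=N^{3\alpha/2-1}\le1,\qquad\rho_n=\frac{R_n}{Nh^2}.$$
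In the three models,
$$\rho_n=0\ \ \text{(SIS)},\qquad\rho_n=\gamma u_n\ \ \text{(SIS}'\text{)},\qquad\rho_n=N^{5\alpha/2-1}\,h^2\sum_{j\le n}u_j\ \ \text{(SIR)}. \tag{8}$$
Since $\alpha\le\alpha_*$, we have $0\le\rho_n\le CU$ in every case.

**Mean.** Let $z=PY_n/N=\gamma h^2v_n$. The Bonferroni inequalities, applied to the union of $3PY_n$ independent events of probability $1/(3N)$, give
$$q_n\le z,\qquad\frac{z^2}2-\frac z{6N}-\frac{z^3}6\le z-q_n\le\frac{z^2}2.$$
So $e_n:=N(z-q_n)/h$ satisfies $0\le e_n\le U^2$ and $|e_n-\gamma v_n^2/2|\le hU^3$. By (1),
$$\mathbb E[u_{n+1}\mid\mathcal F_n]=(1-h^2\rho_n)(v_n-h^2e_n)\le v_n.$$
With $\xi_{n+1}=u_{n+1}-\mathbb E[u_{n+1}\mid\mathcal F_n]$, we can therefore write
$$u_{n+1}=Pu_n-h^2d_n+\xi_{n+1}, \tag{9}$$
where $d_n=e_n+\rho_nv_n-h^2\rho_ne_n$ satisfies
$$0\le d_n\le CU^2,\qquad\big|d_n-(\tfrac12\gamma v_n+\rho_n)v_n\big|\le ChU^3. \tag{10}$$

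**Noise.** Given $\mathcal F_n$, the variables $\xi_{n+1}(x)$ are independent and centered. Hence the $\xi_j(x)$ are martingale differences in lexicographic order. Only finitely many are not identically zero, because the infection moves at most one site per generation.

The conditional variance of $\xi_{n+1}$ is $h\tilde v_n$, where $\tilde v_n=(v_n-h^2d_n)(1-q_n)$. Thus
$$0\le v_n-\tilde v_n\le Ch^2U^2. \tag{11}$$

A binomial variable with mean $\mu$ has tenth central moment at most $C(\mu+\mu^5)$. To see this, expand the tenth power of the sum of centered Bernoulli variables. A term has mean zero if some index occurs exactly once. The remaining terms have $i\le5$ distinct indices, and for each $i$ they contribute at most $C\mu^i$. In (1) we have $\mu\le v_n/h$, so
$$\mathbb E[\xi_{n+1}^{10}\mid\mathcal F_n]\le Ch^5(v_n+v_n^5)\le Ch^5U^4v_n. \tag{12}$$

## 5. Tightness

Let $Z_n$ be as in the Lemma. Iterating (9) gives, for $m\le n$,
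$$u_n-P^{n-m}u_m=Z_n-P^{n-m}Z_m-h^2\sum_{j=m}^{n-1}P^{n-1-j}d_j. \tag{13}$$

**Step 1: the maximum.** Since $d_n\ge0$, the mass $S_n=\langle u_n,1\rangle_h$ is a nonnegative supermartingale. By (11),
$$\mathbb E[S_{n+1}^2\mid\mathcal F_n]\le S_n^2+h^2S_n,$$
so $\mathbb ES_n^2\le S_0^2+Lh^2S_0\le C$. Summing (12) over $x$ and using the Cauchy–Schwarz and Jensen inequalities,
$$\sum_x\mathbb E\,\xi_{n+1}(x)^{10}\le Ch^4\,\mathbb E[U^4S_n]\le Ch^4(\mathbb EU^{10})^{2/5}.$$
As $h^4L^2\le C$, the Lemma gives $\mathbb E\Gamma^{10}\le C(\mathbb EU^{10})^{2/5}$.

On the other hand, (13) with $m=0$ gives $0\le u_n\le P^nu_0+Z_n$. Hence $U\le C+\Gamma$, and
$$\mathbb EU^{10}\le C+C(\mathbb EU^{10})^{2/5}.$$
The left side is finite because $U\le1+hN$. Therefore
$$\mathbb EU^{10}+\mathbb E\Gamma^{10}\le C. \tag{14}$$

**Step 2: the tails.** Let $\psi(x)=1+x^2$. Then $P\psi=\psi+2h^2/3\le(1+h^2)\psi$, so $(1+h^2)^{-n}\langle u_n,\psi\rangle_h$ is a nonnegative supermartingale. Its maximal inequality and (2) give
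$$\mathbb P\Big(\max_{n\le L}\langle u_n,\psi\rangle_h>K\Big)\le C/K. \tag{15}$$

**Step 3: compactness.** By (10) and the Lemma, the right side of (13) has supremum norm at most $C(\Gamma+U^2)(h^2(n-m))^{1/20}$. Given $\varepsilon>0$, we can therefore use (14) and (15) to choose $K$, independent of $N$, such that with probability at least $1-\varepsilon$,
$$0\le u_n\le K,\qquad\langle u_n,\psi\rangle_h\le K,\qquad\|u_n-P^{n-m}u_m\|_\infty\le K\big(h^2(n-m)\big)^{1/20} \tag{16}$$
for all $m\le n\le L$.

Let $\bar X^N$ be the linear interpolation in time of the values of $X^N$ at multiples of $h^2$. We show that the paths $\bar X^N$ satisfying (16), for all $N$ together, form a relatively compact subset of $C([0,T],\mathcal C)$.

*Space.* The functions $X_0^N$ are uniformly continuous and converge uniformly, so they have a common nondecreasing modulus of continuity $\omega_0$. Take lattice points with $0<r=|x-y|\le1$. Put $l=\lceil r/h^2\rceil$ and $m=(n-l)^+$. Since $r\ge h$, we have $r\le h^2l\le2r$. By (16), $u_n$ is within $K(2r)^{1/20}$ of $g=P^{n-m}u_m$.

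If $m=0$, then $|g(x)-g(y)|\le\omega_0(r)$. Otherwise $g=P^lu_m$, and (3) gives
$$|g(x)-g(y)|\le K\,\frac rh\,2p_l(0)\le CK\sqrt r.$$
In both cases,
$$|u_n(x)-u_n(y)|\le\omega(r):=\omega_0(r)+CKr^{1/20}.$$
This bound also holds for $r>1$, since $0\le u_n\le K$.

*Time.* Let $s=h^2(n-m)>0$. By Chebyshev's inequality, the walk with transition operator $P$ is displaced by more than $s^{1/4}$ after $n-m$ steps with probability at most $s^{1/2}$. Comparing both $u_n$ and $u_m$ with $P^{n-m}u_m$, we get
$$\|u_n-u_m\|_\infty\le Ks^{1/20}+\omega(s^{1/4})+Ks^{1/2}.$$

*Conclusion.* The interpolated paths obey these two bounds with distances increased by at most $2h$. For any $\delta>0$, the paths with $h\ge\delta$ are also Lipschitz in each variable with constant $K/\delta^2$. So the whole family is bounded and uniformly equicontinuous on $[0,T]\times\mathbb R$.

Moreover, $\int\psi\bar X^N_t\,dx\le2K$, so the $L^1$ tails are uniformly small. The paths also tend to zero uniformly as $|x|\to\infty$. Indeed, by equicontinuity, a value at least $\eta$ at $x$ contributes at least $c(\eta)x^2$ to this integral, with $c(\eta)>0$. Relative compactness now follows from the Arzelà–Ascoli theorem.

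Since $\varepsilon$ and $T$ were arbitrary, $(\bar X^N)$ is tight in $C([0,\infty),\mathcal C)$.

## 6. Every limit solves the martingale problem

Take a weakly convergent subsequence. By Skorokhod's representation theorem, we may assume that $\bar X^N\to X$ almost surely in $C([0,\infty),\mathcal C)$. Then $X_0=f$, and $X^N_t\to X_t$ in $\mathcal C$, locally uniformly in $t$.

Fix $\phi\in C_c^2(\mathbb R)$. For $t\le T$ and $n=\lfloor t/h^2\rfloor$, define
$$M_t^N=\sum_{j=1}^n\langle\xi_j,\phi\rangle_h,\qquad B_t^N=h^2\sum_{j<n}\langle\tilde v_j,\phi^2\rangle_h.$$
By conditional independence, $M^N$ and $(M^N)^2-B^N$ are martingales for the filtration of $X^N$. By (9) and the symmetry of $P$,
$$M^N_t=\langle u_n-u_0,\phi\rangle_h-h^2\sum_{j<n}\Big(\big\langle u_j,h^{-2}(P\phi-\phi)\big\rangle_h-\langle d_j,\phi\rangle_h\Big).$$

Now $h^{-2}(P\phi-\phi)\to\phi''/3$ uniformly. Almost surely, $U$ stays bounded along the subsequence. Thus (8), (10) and (11) give, uniformly in $t\le T$ and on the lattice,
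$$\tfrac12\gamma v_n+\rho_n-\theta_t\to0,\qquad d_n-\theta_tX_t\to0,\qquad\tilde v_n-X_t\to0.$$
Here $(\kappa,\beta)$ is as in the table. Indeed, in the SIS models $\gamma$ equals $1$ at $\alpha=2/3$ and tends to $0$ below it. In the SIR model $\gamma\to0$, while $N^{5\alpha/2-1}$ equals $1$ at $\alpha=2/5$ and tends to $0$ below it.

All the sums above are Riemann sums over a bounded region. Hence $M^N_t\to M_t(\phi)$ and $B_t^N\to B_t(\phi)$ almost surely.

It remains to check uniform integrability. The coefficients of the $\xi_j(x)$ in $M^N_t$ have sum of squares at most $Lh^2\sum_x\phi(x)^2\le C/h$. Also $\mathbb E\,\xi_j(x)^{10}\le Ch^5$, by (12) and (14). So (4) gives $\mathbb E(M^N_t)^{10}\le C$. Finally, $0\le B^N_t\le CU$, which is bounded in $L^{10}$ by (14).

We may therefore pass to the limit in
$$\mathbb E\big[(G^N_t-G^N_s)\,F(X^N_{s_1},\dots,X^N_{s_k})\big]=0,$$
where $G^N$ is $M^N$ or $(M^N)^2-B^N$, the function $F$ is bounded and continuous, and $s_1,\dots,s_k\le s\le t$. It follows that $M(\phi)$ and $M(\phi)^2-B(\phi)$ are continuous martingales. So $X$ solves $\mathrm{MP}(\kappa,\beta)$.

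## 7. Uniqueness

We use two classical facts.

**(A) Super-Brownian motion** [10, §II.5]. For each finite measure $\mu$ on $\mathbb R$, exactly one law $\Pi_\mu$ on continuous finite-measure-valued paths starts at $\mu$ and solves the martingale problem of Section 1 with $\theta=0$. The map $\mu\mapsto\Pi_\mu$ is measurable.

**(B) Stochastic integration** [12, Ch. 2], [10, §II.5]. Let $\phi\mapsto M(\phi)$ be a linear family of continuous martingales with quadratic variations $\int_0^t\langle\nu_s,\phi^2\rangle ds$, where the finite measures $\nu_s$ are predictable. Let $g$ be predictable, with $\mathbb E\int_0^\infty\langle\nu_s,g_s^2\rangle ds<\infty$. Then $\iint g\,dM$ exists as an $L^2$ limit of elementary integrals. It is a continuous martingale with quadratic variation $\int_0^t\langle\nu_s,g_s^2\rangle ds$, and its covariation with $M(\phi)$ is $\int_0^t\langle\nu_s,g_s\phi\rangle ds$.

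Let $\mathbf P_1,\mathbf P_2$ be the laws on $C([0,\infty),\mathcal C)$ of two solutions of $\mathrm{MP}(\kappa,\beta)$ starting at $f$. For $K>\|f\|$, put
$$\tau=K\wedge\inf\{t:\|X_t\|\ge K\}.$$
Up to time $\tau$, both $\theta$ and the total mass are bounded. Stopped at $\tau$, the processes $M(\phi)$ and $M(\phi)^2-B(\phi)$ are bounded martingales under each $\mathbf P_i$, and hence under $\mathbf P=(\mathbf P_1+\mathbf P_2)/2$. Use (B) under $\mathbf P$, with $\nu_s=\mathbf 1_{s\le\tau}X_s$, to define
$$D=\exp\Big(\int_0^\tau\!\!\int\theta\,dM-\frac12\int_0^\tau\langle X_s,\theta_s^2\rangle\,ds\Big).$$
We can take $D$ to be a positive measurable function of the stopped path $X^\tau$. Since $\mathbf P_i\le2\mathbf P$, the same stochastic integral serves under both laws. Its quadratic variation is bounded, so $\mathbf Q_i=D\cdot\mathbf P_i$ is a probability measure.

By Girsanov's theorem,
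$$M_{t\wedge\tau}(\phi)-\int_0^{t\wedge\tau}\langle X_s,\theta_s\phi\rangle\,ds$$
is a $\mathbf Q_i$-martingale with quadratic variation $B_{t\wedge\tau}(\phi)$. In other words, under $\mathbf Q_i$ the process solves the problem without killing up to time $\tau$. Continue it after $\tau$ with conditional law $\Pi_{X_\tau}$. By the usual gluing of martingales at a stopping time (as in [11, §6.1]), the resulting measure-valued process solves that problem for all time. By (A), its law is $\Pi_{f\,dx}$ for both values of $i$.

The time $\tau$ and the path $X^\tau$ are measurable functions of the glued path. Indeed, a density $g\ge0$ in $\mathcal C$ is determined by its integrals over rational intervals $I$, and $\|g\|=\int g+\sup_I|I|^{-1}\int_Ig$. So $X^\tau$ has the same law under $\mathbf Q_1$ and $\mathbf Q_2$. Weighting by the common function $1/D$ shows that it has the same law under $\mathbf P_1$ and $\mathbf P_2$. As $K\to\infty$, we have $\tau\to\infty$ on every path. Hence $\mathbf P_1=\mathbf P_2$.

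By Sections 5 and 6, every subsequence of $(X^N)$ has a further subsequence that converges in law in $D([0,\infty),\mathcal C)$ to a solution of $\mathrm{MP}(\kappa,\beta)$ starting at $f$. That solution is unique in law, so the whole sequence converges. This proves the Theorem. ∎
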